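\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^3}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}{\mathrm{sect}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\QF}{\mathrm{QF}}
\newcommand{\MES}{\mathrm{MES}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rigidity of the marked energy spectrum]{Rigidity of the hyperbolic marked energy spectrum for $k$-surfaces without a lower sectional curvature bound}
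\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez, Lowe and Smith showed that the energies of closed quasi-Fuchsian $k$-surfaces characterize the hyperbolic metric of a closed $3$-manifold among metrics with sectional curvature in $[-1,-k)$. We improve this in two ways. First, we remove the curvature hypothesis in a full neighbourhood of the hyperbolic metric. The proof bends nearly Fuchsian surfaces along closed geodesics, and recovers the geodesic X-ray transform from the change in energy. Second, for metrics at any distance from the hyperbolic one, we replace the bound $\sect\geq-1$ by the scalar curvature bound $\scal\geq-6$, both for the marked spectrum and for the rigid entropy inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A $k$-surface in a Riemannian $3$-manifold is an immersed surface whose principal curvatures have constant product $k>0$. Labourie \cite{Lab} showed that in negative curvature these surfaces behave in many ways like geodesics. Following the work of Calegari--Marques--Neves \cite{CMN} on minimal surfaces, Alvarez, Lowe and Smith \cite{ALS1,ALS2} studied how much of the ambient metric is determined by the areas and energies of closed $k$-surfaces. They recognize the hyperbolic metric among metrics whose sectional curvature lies on one side of $-1$, a hypothesis which gives a sign to the error term in the Gauss--Bonnet formula. This paper concerns metrics for which that term has no sign.

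\subsection{The marked energy spectrum}
Let $(X,h_0)=\Hyp/\Pi$ be a closed oriented hyperbolic $3$-manifold. Throughout, we fix $0<k<1$ and $p\geq0$. We call a smooth metric $h$ on $X$ \emph{admissible} if $\sect_h<-k$. Let $\QF$ be the set of conjugacy classes of oriented quasi-Fuchsian closed surface subgroups of $\Pi$. For admissible $h$, each $[\Gamma]\in\QF$ has a canonical $k$-surface representative $S_{k,h}(\Gamma)$ (see \S\ref{ss.disks}). With $H$ the average of its principal curvatures, the \emph{marked $p$-energy spectrum} is
\[
\MES^p_{k,h}:[\Gamma]\longmapsto W^p_h(\Gamma):=\int_{S_{k,h}(\Gamma)}H^p\,d\Area_h\ .
\]
For $p=0$ this is the marked area spectrum. By Mostow rigidity, all hyperbolic metrics on $X$ have the same spectrum.

Theorem 1.3 of \cite{ALS2} states that an admissible metric with $\sect_h\geq-1$ and $\MES^p_{k,h}=\MES^p_{k,h_0}$ is hyperbolic. For $p=0$, the same is proven in \cite{ALS1} when $\sect_h\leq-1$. Our first result makes no curvature assumption.

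\begin{theorem}[Local rigidity]\label{t.local}
There exist $N\in\mathbb N$ and $\eps>0$ such that every smooth metric $h$ with
\[
\|h-h_0\|_{C^N}<\eps\qquad\text{and}\qquad\MES^p_{k,h}=\MES^p_{k,h_0}
\]
is isometric to $h_0$. Moreover, the kernel of the linearization of $h\mapsto\MES^p_{k,h}$ at $h_0$ consists of the Lie derivatives $\cL_Vh_0$.
\end{theorem}

Our second result is global. Since $\sect_h\geq-1$ implies $\scal_h\geq-6$, it contains \cite[Theorem 1.3]{ALS2}.

\begin{theorem}[Rigidity under a scalar curvature bound]\label{t.scal}
Let $h$ be admissible with $\scal_h\geq-6$. If $\MES^p_{k,h}\leq\MES^p_{k,h_0}$, then $h$ is isometric to $h_0$.
\end{theorem}

\begin{corollary}\label{c.open}
There is a $C^\infty$-open set of metrics, containing all admissible metrics with $\scal\geq-6$, in which $\MES^p_{k,h}=\MES^p_{k,h_0}$ holds if and only if $h$ is hyperbolic.
\end{corollary}

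\subsection{The energy entropy}
Write $\|\Gamma\|:=2\pi|\chi(\Gamma)|$, and call $\Gamma$ \emph{$C$-quasi-Fuchsian} if its limit set is a $C$-quasicircle. The conformal current of $\Gamma$ is the sum over $\Pi/\Gamma$ of the Dirac masses on the translates of this limit set, divided by $\|\Gamma\|$. Let $\QF_{\hat m}(\eps)$ be the set of $(1+\eps)$-quasi-Fuchsian classes whose current is $\eps$-close to the normalized Haar measure $\hat m$ on round circles. The modified entropy of \cite{ALS2} is
\[
\Ent^p_{k,\hat m}(X,h):=\lim_{\eps\to0}\liminf_{w\to\infty}\frac{\log\#\{[\Gamma]\in\QF_{\hat m}(\eps)\ |\ W^p_h(\Gamma)\leq w\}}{w\log w}\ .
\]
The following is proven in \cite[Theorem 1.6]{ALS2} when $\sect_h\geq-1$.

\begin{theorem}[Rigid inequality]\label{t.ent}
If $h$ is admissible and $\scal_h\geq-6$, then
\[
\Ent^p_{k,\hat m}(X,h)\leq\Ent^p_{k,\hat m}(X,h_0)=\frac{1-k}{2\pi k^{p/2}}\ ,
\]
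with equality if and only if $h$ is isometric to $h_0$.
\end{theorem}

The equidistribution condition cannot be dropped: see \S\ref{ss.example}, which also answers \cite[Question 1.11]{ALS2} in the negative.

\subsection{Background and future directions}

\subsubsection{Local rigidity}
Theorem \ref{t.local} is the analogue, at the hyperbolic metric, of the local rigidity of the marked length spectrum due to Guillarmou--Lefeuvre \cite{GuL}. Even the infinitesimal problem for $k$-surfaces is left open in \cite[\S1.4.1]{ALS2}. Alvarez--Lefeuvre--Lowe--Smith \cite{ALLS} recently proved local rigidity, within a conformal class, for areas of minimal disks in Riemannian balls. They point out that the known results on the marked area spectrum of closed manifolds all assume $\sect\leq-1$ or $\sect\geq-1$.

Equidistributed surfaces provide only one equation for $h$, so we need other surfaces. We cut a nearly geodesic surface along a high power of a closed geodesic $\gamma$, and reglue it with a shift. The holonomy of $\gamma$ then bends the surface. To first order, the change in energy is the integral over $\gamma$ of a spectral multiplier applied to $h-h_0$. We show that these multipliers have no common zero as the bending angle varies.

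Related cut-and-paste constructions appear in Kahn--Markovi\'c \cite{KM2} and, along non-primitive geodesics, in Sun \cite{Sun}. The final step, which combines a quadratic remainder, a stability estimate and interpolation, follows \cite{GuL}.

\subsubsection{Scalar curvature}
For minimal surfaces, the analogue of Theorem \ref{t.ent} was proven by Lowe--Neves \cite{LN} using Ricci flow. We reduce to their theorem by a sharp comparison between the areas of $k$-surfaces and of minimal surfaces (Theorem \ref{t.compare}). The comparison adapts Bray's monotonicity argument for the Hawking mass \cite{Bray}. Vargas Pallete--Viana \cite{VV} used that argument in convex cocompact hyperbolic manifolds, starting, as we do, from an outermost minimal surface.

\subsubsection{The global problem}
We do not settle the following question, whose remaining case is that of metrics far from $h_0$ with $\min\scal_h<-6$.

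\begin{question}
Is every admissible metric with $\MES^p_{k,h}=\MES^p_{k,h_0}$ hyperbolic?
\end{question}

\section{Plateau problems and quasi-Fuchsian surfaces}

\subsection{$k$-disks and their perturbations}\label{ss.disks}
Let $h$ be admissible. A \emph{$k$-disk} is an embedded oriented $k$-surface in $(\tilde X,h)$ whose closure in $\tilde X\cup\mathbb{CP}^1$ is a closed disk. It bounds a convex set, and we use the outward normal, so that $H\geq\sqrt k$. The following is due to Labourie \cite{Lab} and Smith \cite{Smith}; see \cite[\S2.1]{ALS2}.

\begin{theorem}[Asymptotic Plateau problem]\label{t.plateau}
Every oriented Jordan curve in $\mathbb{CP}^1$ spans a unique $k$-disk, which depends continuously on the curve in the $C^\infty_{\rm loc}$ topology. For each $C$, the space of pointed $k$-disks spanned by $C$-quasicircles is compact modulo $\Pi$.
\end{theorem}

The surface $S_{k,h}(\Gamma)$ is the quotient by $\Gamma$ of the $k$-disk spanned by its limit set. From now on, ``tensor'' means smooth symmetric $2$-tensor, and a dot denotes $\partial_t$ at $t=0$.

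\begin{lemma}\label{l.ift}
For each $C$ there exist $N_0\geq30$ and $t_0>0$ with the following property. Let $D\subset\Hyp$ be a $k$-disk spanned by a $C$-quasicircle, let $U$ be a tensor on $\Hyp$ with $\|U\|_{C^{N_0}}\leq1$, and set $h_t:=h_0+tU$. For $|t|\leq t_0$ there is a unique small function $f_t$ on $D$ whose normal graph is a $k$-surface of $h_t$. The $C^{30}$ norm of $(t,x)\mapsto f_t(x)$ is bounded independently of $D$ and $U$. The function $\dot f$ is linear in $U$, and continuous in $(D,U)$ for locally smooth convergence.
\end{lemma}

\begin{proof}
If $A$ is the shape operator of $D$, the linearization of the extrinsic curvature is
\begin{equation}\label{e.jacobi}
Lf=-\mathrm{tr}\big(\mathrm{cof}(A)\,\mathrm{Hess}f\big)+2(1-k)Hf\ .
\end{equation}
By compactness, $D$ has uniformly bounded geometry and a uniform tubular neighbourhood, and $L$ is uniformly elliptic. Its zeroth order coefficient is at least $2(1-k)\sqrt k$. By the maximum principle and Schauder estimates, $L$ is an isomorphism between spaces of bounded H\"older functions, with uniformly bounded inverse. The implicit function theorem gives $f_t$ and the bounds. Finally, $\dot f$ is the unique bounded function for which $L\dot f$ equals a certain linear expression in the $1$-jet of $U$. This gives the last assertion.
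\end{proof}

When $U$ is $\Pi$-invariant, the graph of $f_t$ is, by uniqueness, the $k$-disk of $h_t$ spanned by $\partial_\infty D$.

\subsection{Nearly Fuchsian subgroups}
The next statement comes from the construction of Kahn--Markovi\'c \cite{KM1}. The fact that their surface can be made to pass through a prescribed good curve is explained in \cite[\S2]{Sun}, where it is written for a finer tolerance. It is also part of the construction in \cite{KW}, which uses all good pants.

\begin{theorem}[Kahn--Markovi\'c]\label{t.KM}
For every $\eps>0$ there are $\delta,R>0$ such that every element of $\Pi$, primitive or not, with translation length at least $R$ and rotation angle in $(-\delta,\delta)$ belongs to a $(1+\eps)$-quasi-Fuchsian closed surface subgroup.
\end{theorem}

Let $\cA_h(\Gamma)$ be the least $h$-area in the homotopy class of surfaces defined by $\Gamma$. It is attained by a stable minimal immersion \cite{SY}. The following combines \cite[Theorem 1.1 and Proposition 6.1]{LN} with the expression of minimal surface entropy as an inverse area ratio in \cite[\S2]{MN}.

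\begin{theorem}[Lowe--Neves]\label{t.LN}
There are $\eps_n\to0$ and $[\Gamma_n]\in\QF_{\hat m}(\eps_n)$ such that, for every non-hyperbolic metric $h$ with $\scal_h\geq-6$,
\[
\liminf_{n\to\infty}\cA_h(\Gamma_n)/\|\Gamma_n\|>1\ .
\]
\end{theorem}

We also recall from \cite[Corollary 3.3]{ALS2} that, if $\Gamma_n$ is $(1+\eps_n)$-quasi-Fuchsian and $\eps_n\to0$, then
\begin{equation}\label{e.hyp}
W^p_{h_0}(\Gamma_n)/\|\Gamma_n\|\longrightarrow k^{p/2}/(1-k)\ .
\end{equation}

\subsection{The X-ray transform}
For a tensor $F$ on $X$ and a closed unit speed $h_0$-geodesic $\gamma$, let $IF(\gamma)$ be the mean value of $F(\gamma',\gamma')$. The operator $I$ vanishes on Lie derivatives $\cL_Vh_0$, and is injective on divergence-free tensors \cite{CS}. Hence \cite[\S1.2]{GoL} gives the following.

\begin{theorem}[Gou\"ezel--Lefeuvre]\label{t.GL}
There is $\tau\in(0,1)$ such that, for all divergence-free $F$,
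\[
\|F\|_{L^2}\lesssim\|IF\|_{\ell^\infty}^{\tau}\,\|F\|_{C^{1/2}}^{1-\tau}\ .
\]
\end{theorem}

We call a primitive closed geodesic \emph{irrational} if its rotation angle is not in $2\pi\mathbb Q$.

\begin{lemma}\label{l.irr}
$\|IF\|_{\ell^\infty}$ is the supremum of $|IF|$ over irrational geodesics.
\end{lemma}

\begin{proof}
We lift elements of $\Pi$ to $\mathrm{SL}_2(\mathbb C)$. Their traces lie in a number field \cite[Theorem 3.1.2]{MR}. If $\zeta$ is the top eigenvalue of an element and $\vartheta$ its rotation angle, then $e^{i\vartheta}=\zeta/\bar\zeta$ therefore has bounded degree. So there is $n_0$ such that $\vartheta\in2\pi\mathbb Q$ if and only if $\zeta^{n_0}\in\R$.

Let $\gamma=\mathrm{diag}(\zeta,\zeta^{-1})$ with $\zeta^{n_0}\in\R$. By the Borel density theorem over $\R$, some $\beta\in\Pi$ has $\beta_{11}^{n_0}\notin\R$. The top eigenvalue of $\gamma^n\beta$ is $\zeta^n\beta_{11}(1+o(1))$, so its rotation angle is irrational for large $n$. The closed geodesic of $\gamma^n\beta$ shadows $\gamma$ outside an arc of bounded length, so $IF(\gamma^n\beta)\to IF(\gamma)$.
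\end{proof}

\section{$k$-surfaces and scalar curvature}

\subsection{Comparison with minimal surfaces}

\begin{theorem}[Area comparison]\label{t.compare}
Let $h$ be admissible with $\scal_h\geq-6$, and let $[\Gamma]\in\QF$. Set $A_S:=\Area_h(S_{k,h}(\Gamma))$ and $A_0:=\cA_h(\Gamma)$. Then
\[
\sqrt{A_S}\,\big((1-k)A_S-\|\Gamma\|\big)\geq\sqrt{A_0}\,\big(A_0-\|\Gamma\|\big)\ .
\]
\end{theorem}

\begin{proof}
Let $\Sigma$ be a closed two-sided surface with $H\equiv t$. By Gauss' equation, the second variation of $\Area-2t\Vol$ under the unit speed normal flow satisfies
\begin{equation}\label{e.Q}
Q:=-\int_\Sigma\big(|\mathrm{II}|^2+\mathrm{Ric}(n,n)\big)\leq3(1-t^2)\Area(\Sigma)+2\pi\chi(\Sigma)\ .
\end{equation}
In particular $3A_0\geq\|\Gamma\|$.

We work in $\tilde X/\Gamma\cong S\times\R$, where $S:=S_{k,h}(\Gamma)$ and its normal points upwards. Every closed embedded surface in this manifold is two-sided. Together with the $k$-surface of the opposite orientation, $S$ bounds a compact convex region.

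\emph{Step 1: an outermost minimal surface.} Consider the embedded stable minimal surfaces in this region which are isotopic to $S$ and have area at most $A_S$. They form a non-empty set by \cite{MSY}, and a compact one by \cite{Sch}. Choose one of them, $\Sigma_0$, minimizing the volume of the region $Y$ between $\Sigma_0$ and $S$.

We claim that every surface in $Y$ separating its two boundary components has area at least $A_0$. Since $Y$ is mean convex, the least area of such a surface is attained by a smooth embedded minimal surface. One of its components, $\Sigma_1$, is separating, and either equals $\Sigma_0$ or lies in the interior of $Y$. In the second case, the region between $\Sigma_1$ and $S$ is mean convex and irreducible, and $S$ is incompressible in it. Applying \cite{MSY} there contradicts the choice of $\Sigma_0$. So $\Sigma_1=\Sigma_0$, whose area is at least $A_0$.

\emph{Step 2: constant mean curvature surfaces.} For $0<t<\sqrt k$, minimize
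\[
\Area(\partial E)-2t\Vol(E\cap Y)
\]
over finite perimeter sets $E$ containing everything below $\Sigma_0$ and nothing above $S$. Both $\Sigma_0$ and $S$ are strict barriers, because their mean curvatures are $0<t$ and $H\geq\sqrt k>t$. A minimizer therefore exists, and its boundary $\Sigma_t$ is a smooth stable surface in the interior of $Y$ with $H\equiv t$. Choose one for each $t$. Let $A(t)$ be its area, $V(t)$ the enclosed volume, and $G(t):=A(t)-2tV(t)$. By Step 1 and comparison with $S$,
\[
A_0\leq A(t)\leq A_S\ .
\]

No component of $\Sigma_t$ is a sphere. Indeed, a sphere would lift to $\tilde X$, and Hessian comparison would give $|H|>\sqrt k$ at its farthest point from a base point. Some component of $\Sigma_t$ projects to $S$ with non-zero degree, and so has at least the genus of $S$. Thus $2\pi\chi(\Sigma_t)\leq-\|\Gamma\|$, and \eqref{e.Q} gives
\begin{equation}\label{e.Q2}
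0\leq Q(t)\leq3(1-t^2)A(t)-\|\Gamma\|\ .
\end{equation}

\emph{Step 3: monotonicity.} For $t<t'$, comparing the two minimizers yields
\[
2t\big(V(t')-V(t)\big)\leq A(t')-A(t)\leq2t'\big(V(t')-V(t)\big)\ .
\]
So $V$ and $A$ are non-decreasing, and $G$ is a primitive of $-2V$. At almost every $t$ we therefore have $A'=2tV'$ and
\[
G(t+\delta)=G(t)-2V\delta-V'\delta^2+o(\delta^2)\ .
\]
Using the surface parallel to $\Sigma_t$ at distance $\xi\delta$ as a competitor, we also have
\[
G(t+\delta)\leq G(t)-2V\delta+\big(\tfrac12Q\xi^2-2A\xi\big)\delta^2+o(\delta^2)\ .
\]
As $\xi\in\R$ is arbitrary, $QV'\geq2A^2$, and so $QA'\geq4tA^2$.

Set $F(t,B):=\sqrt B\,((1-t^2)B-\|\Gamma\|)$, so that
\[
\partial_tF=-2tB^{3/2}\ ,\qquad\partial_BF=\frac{3(1-t^2)B-\|\Gamma\|}{2\sqrt B}\ .
\]
By \eqref{e.Q2}, the function $t\mapsto F(t,A(t))$ has non-negative derivative almost everywhere. The singular part of its distributional derivative is also non-negative, because $A$ is non-decreasing and $\partial_BF(t,B)\geq0$ for $B\geq A(t^-)$. This function is thus non-decreasing, and
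\[
F(t,A_S)\geq F(t,A(t))\geq F(0,A(0^+))\geq F(0,A_0)\ .
\]
The last inequality uses $3A_0\geq\|\Gamma\|$. We conclude by letting $t\to\sqrt k$.
\end{proof}

\subsection{Proof of Theorems \ref{t.scal} and \ref{t.ent}}
Consider the compact space of pointed $k$-disks spanned by $C$-quasicircles, modulo $\Pi$. Conformal currents correspond to laminar measures on this space \cite[\S2.3]{ALS2}. The ratio $W^p_h(\Gamma)/\|\Gamma\|$ is the integral of a continuous function against the laminar measure of $\Gamma$, namely $H^p$ times the ratio of the induced area form to the Poincar\'e area form. It therefore converges to some $w_p(h)>0$ as the current of $\Gamma$ tends to $\hat m$.

We have $w_p(h)\geq k^{p/2}w_0(h)$, and $w_p(h_0)=k^{p/2}/(1-k)$ by \eqref{e.hyp}. Suppose that $\scal_h\geq-6$ and that $h$ is not hyperbolic. Apply Theorem \ref{t.compare} to the groups of Theorem \ref{t.LN}, and divide by $\|\Gamma_n\|^{3/2}$. In the limit we obtain $(1-k)w_0(h)>1$, so that
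\begin{equation}\label{e.w}
w_p(h)>w_p(h_0)\ .
\end{equation}
Thus $W^p_h(\Gamma_n)>W^p_{h_0}(\Gamma_n)$ for large $n$, which proves Theorem \ref{t.scal}.

For each $\eps>0$, the number of classes in $\QF_{\hat m}(\eps)$ of genus at most $g$ is $g^{2g+o(g)}$. The upper bound is in \cite{KM2}. The lower bound follows by counting the finite index subgroups of one class \cite[Lemma 5.6]{ALS2}, all of which have the same current. Since $\|\Gamma\|=4\pi(g-1)$ in genus $g$, we get
\[
\Ent^p_{k,\hat m}(X,h)=\frac1{2\pi w_p(h)}\ ,
\]
and Theorem \ref{t.ent} follows from \eqref{e.w}.\qed

\subsection{Closed totally umbilical surfaces}\label{ss.example}
Suppose that $(X,h_0)$ contains a closed two-sided totally geodesic surface $(\Sigma,g)$ with an embedded collar of width greater than $\operatorname{artanh}\sqrt k$ on each side. On each half of the collar,
\[
h_0=df^2/P(f^2)+f^2g\ ,\qquad P(x)=x-1\ .
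\]
For general $P$, the extreme sectional curvatures of such a metric are $-P'(x)$ and $-(1+P(x))/x$, where $x=f^2$. Take $P(x)=x-1-\eps x\phi(x)$, where $\phi$ increases from $0$ to $1$ within the collar and vanishes near $[1,1/(1-k)]$. Where $\phi=1$ the metric is isometric to $(1-\eps)^{-1}h_0$, so it extends to $X$.

For small $\eps>0$ we obtain a non-hyperbolic metric with $-1\leq\sect<-k$, which equals $h_0$ near the totally umbilical $k$-surface $\{x=1/(1-k)\}$. This answers \cite[Question 1.11]{ALS2} in the negative. By \cite[Theorem 5.3]{ALS2}, the entropy of this metric, defined without the equidistribution condition, equals that of $h_0$.

\section{$k$-disks spanned by wedges}

\subsection{Translation invariant $k$-surfaces}\label{ss.wedge}
In Fermi coordinates about a geodesic, $h_0=dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2$. The \emph{wedge} of angle $\alpha$ is the union of the half-planes $\{\theta=\pm\alpha/2\}$, co-oriented towards $\{|\theta|<\alpha/2\}$. We call a tensor on $\Hyp$ \emph{diagonal} if it is bounded with all its covariant derivatives and has the form
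\[
U=2\big(u_1(r)\,dr^2+u_2(r)\sinh^2r\,d\theta^2+u_3(r)\cosh^2r\,dz^2\big)\ .
\]
Each $u_i$ is then even, and $u_1(0)=u_2(0)$. For small $t$, write
\[
h_t=h_0+tU=b^2dr^2+a^2d\theta^2+c^2dz^2\ ,
\]
and define functions $K,Z,y$ of $(t,r)$ by
\begin{equation}\label{e.KZ}
K:=\frac{c'}{bc}\ ,\qquad\frac1Z:=\frac{a'}{bc}-\frac{kab}{c'}\ ,\qquad y:=\int_0^r\frac{2abc}{Z}\,dr\ .
\end{equation}
At $t=0$ we have $K=\tanh r$, $Z=1/(1-k)$ and $y=(1-k)\sinh^2r$. We use $y$ as radial coordinate.

Consider a surface invariant under translation in $z$, whose unit normal has radial component $\nu>0$. Its principal curvatures are $\kappa_1=\nu K$ and $\kappa_2=(a\nu)'/(ab)$. The equation $\kappa_1\kappa_2=k$ integrates to $a^2(1-\nu^2)=y-\eta$ for a constant $\eta$. For each $\eta>0$ we obtain a complete $k$-surface, symmetric in $\theta$, with parameters $(s,z)\in\R^2$ in which
\begin{equation}\label{e.param}
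\begin{gathered}
y=\eta+s^2\ ,\qquad\nu^2=1-\frac{s^2}{a^2}\ ,\qquad H=\frac12\Big(\nu K+\frac k{\nu K}\Big)\ ,\\
d\Area=Z\,ds\,dz\ ,\qquad d\theta=\frac{\nu Z}{ac}\,ds\ .
\end{gathered}
\end{equation}
Its total angle and its renormalized energy per unit length are
\[
\Theta_t(\eta):=\int_\R\frac{\nu Z}{ac}\,ds\ ,\qquad\cW_t(\eta):=\int_\R\big[(H^pZ)(\eta,s)-(H^pZ)(k,s)\big]\,ds\ .
\]
Here $\nu$ is bounded away from $0$. For large $y$, the functions $a^2/y$, $c^2/y$, $K$ and $Z$ are bounded together with their derivatives under $y\partial_y$ and $\partial_t$. So both integrands, and their derivatives in $(t,\eta)$, are $O(s^{-2})$.

At $t=0$, the substitution $s=\sqrt\eta\,\xi$ gives
\[
\Theta_0(\eta)=\int_\R\Big(\frac{1+k\xi^2}{1-k+\eta(1+\xi^2)}\Big)^{1/2}\frac{d\xi}{1+\xi^2}\ .
\]
Thus $\Theta_0'<0$ and $\Theta_0(k)=\pi$. When $\alpha=\Theta_0(\eta)<2\pi$, the surface is the $k$-disk spanned by the ideal boundary of the wedge of angle $\alpha$. For $\eta=k$ it is totally umbilical. Since $Z$ is constant and $H\geq\sqrt k$, the function $\cW_0$ is minimal at $k$.

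Set $\mu_t:=\cW_t'/\Theta_t'$ and $\mu:=\mu_0$, so that $\mu(k)=0$. For $\alpha=\Theta_0(\eta)$, let $\eta_t(\alpha)$ be the solution near $\eta$ of $\Theta_t=\alpha$. We define
\begin{equation}\label{e.E}
\cE_U(\eta):=\frac d{dt}\Big|_{t=0}\big[\cW_t(\eta_t(\alpha))-\cW_t(\eta_t(\pi))\big]=\dot\cW(\eta)-\mu(\eta)\dot\Theta(\eta)\ .
\end{equation}
This is linear in $U$, and $|\cE_U(\eta)|\lesssim\|U\|_{C^{N_0}}$ locally uniformly in $\eta$.

Let $\delta$ denote the variation at fixed $r$. From \eqref{e.KZ},
\begin{equation}\label{e.var}
\begin{gathered}
\delta a/a=u_2\ ,\qquad\delta c/c=u_3\ ,\qquad\delta K/K=\coth r\,u_3'-u_1\ ,\\
\delta(1/Z)=\tanh r\,u_2'+k\coth r\,u_3'+(1-k)(u_2-u_3)-(1+k)u_1\ ,\\
(\delta y)'=y'\,(u_1+u_2+u_3-\delta Z/Z)\ .
\end{gathered}
\end{equation}
The variation of a function $F$ at fixed $y$ is $\delta F-F'\,\delta y/y'$.

\subsection{Diagonal eigentensors}
We say that a tensor has \emph{type} $m=1$ if it is a function times $h_0$, and type $m=3$ if it is trace-free and divergence-free. The operator $\nabla^*\nabla$ preserves each type. Its eigenvalues on tensors of type $3$ over $X$ are at least $3$, because for these $0\leq\frac12\|\nabla_iT_{jl}-\nabla_jT_{il}\|^2_{L^2}=\|\nabla T\|^2_{L^2}-3\|T\|^2_{L^2}$. Below, we assume that $\lambda\geq0$ if $m=1$ and $\lambda\geq3$ if $m=3$, and we set $\omega:=\sqrt{\lambda-m}$.

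\begin{lemma}\label{l.eigen}
The diagonal solutions of type $m$ of $\nabla^*\nabla U=\lambda U$ are the multiples of a single tensor $U_{m,\lambda}$, normalized by $u_1(0)=1$, with the following properties.
\begin{enumerate}
\item $(u_3(0),u_3''(0))$ equals $(1,-\lambda/2)$ if $m=1$, and $(-2,\lambda)$ if $m=3$.
\item If $\lambda>0$, each $u_i$ is a holomorphic function of $x=\sinh^2r$ on $\{\mathrm{Re}\,x>-1\}$, and $u_i$ and $x\partial_xu_i$ decay at infinity like a negative power of $|x|$.
\item As $\lambda\to\infty$, $\|U_{m,\lambda}\|_{C^{N_0}}\lesssim\lambda^{N_0}$. On any fixed interval $[r_*,\infty)$ with $r_*>0$, we have $u_i=O(\omega^{-1/2})$ and
\[
u_3'=B\sqrt{\frac{\omega}{\sinh2r}}\,\cos(\omega r+\varphi)+O(\omega^{-1/2})\ ,\qquad u_2'=\pm u_3'+O(\omega^{-1/2})\ .
\]
Here $B\asymp1$ and $\varphi$ depend on $\lambda$, and the sign is $+$ for $m=1$ and $-$ for $m=3$.
\end{enumerate}
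\end{lemma}

\begin{proof}
Set $\psi:=u_1$. If $m=1$, then $u_2=u_3=\psi$. If $m=3$, the equations $\sum u_i=0$ and $u_1'+\coth r\,(u_1-u_2)+\tanh r\,(u_1-u_3)=0$ are equivalent to
\[
u_2=\psi+\sinh r\cosh r\,\psi'+3\sinh^2r\,\psi\ ,\qquad u_3=-\psi-u_2\ .
\]
The radial component of $-\frac12\nabla^*\nabla U$ is
\[
\psi''+2\coth(2r)\psi'+2\coth^2r\,(u_2-u_1)+2\tanh^2r\,(u_3-u_1)\ .
\]
A diagonal tensor of either type is determined by its radial component. The eigenvalue equation is therefore equivalent to
\begin{equation}\label{e.ode}
\psi''+2m\coth(2r)\psi'+(\lambda+3m-3)\psi=0\ .
\end{equation}
This has a unique smooth solution with $\psi(0)=1$, and its Taylor expansion gives (1). In the variable $x$, the equation is hypergeometric, with singular points $0,-1,\infty$ and exponents $(m\pm i\omega)/2$ at infinity. This gives (2). In particular $U_{m,\lambda}$ is bounded, and so are its derivatives by elliptic estimates.

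The function $w:=\sinh^{m/2}(2r)\,\psi$ solves
\[
w''+\big(\omega^2-m(m-2)\sinh^{-2}(2r)\big)w=0\ .
\]
As $\omega\to\infty$, $\psi(r/\omega)$ converges to a non-zero solution of a Bessel equation. So $w^2+(w'/\omega)^2\asymp\omega^{-m}$ at $r=1/\omega$. The logarithmic derivative of this quantity is at most $3\omega^{-1}\sinh^{-2}(2r)$ in absolute value, so the same estimate holds on $[1/\omega,\infty)$. On $[r_*,\infty)$, variation of constants shows that $(w,w'/\omega)$ agrees with a solution of $w''+\omega^2w=0$ up to $O(\omega^{-m/2-1})$. For $m=3$ we have
\[
u_2=-\tfrac12\psi+\tfrac12w'\sinh^{-1/2}(2r)\ ,\qquad u_3=-\tfrac12\psi-\tfrac12w'\sinh^{-1/2}(2r)\ .
\]
The asymptotics in (3) follow for both types. These formulas also bound $U_{m,\lambda}$ uniformly on $\Hyp$, and elliptic estimates then give the bound in $C^{N_0}$.
\end{proof}

\subsection{Wedges detect every non-constant eigentensor}

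\begin{prop}\label{p.mult}
There is a compact interval $J$ with $\Theta_0(J)\subset(\pi/2,3\pi/2)$ such that $\sup_J|\cE_{U_{m,\lambda}}|$ is positive whenever $\lambda>0$, and is bounded away from zero as $\lambda\to\infty$.
\end{prop}

\begin{proof}
Write $\cE:=\cE_{U_{m,\lambda}}$.

\emph{Step 1: choice of $J$.} By \eqref{e.param} and \eqref{e.var}, the $t$-derivative of $H^pZ-\mu\nu Z/(ac)$ at fixed $(\eta,s)$ is a linear combination of
\begin{equation}\label{e.list}
u_2',\quad u_3',\quad u_1,\quad u_2,\quad u_3,\quad\delta y/y'\ .
\end{equation}
The coefficients do not depend on $U$. They are real analytic in $(\eta,1/y)$ up to $1/y=0$, where they are independent of $\eta$.

Let $r_\eta$ be the radius at which $y=\eta$. There $\nu=1$, $\kappa_1=\tanh r_\eta$ and $\kappa_2=k\coth r_\eta$, and the terms in $u_2'$ and $u_3'$ are $Z$ times
\[
-\Big(H^p-\frac\mu{ac}\Big)\frac{\kappa_1u_2'+\kappa_2u_3'}{1-k}+\frac p2H^{p-1}\frac{\kappa_1-\kappa_2}{\kappa_1}\,u_3'\ .
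\]
Let $\Xi_\pm(\eta)$ be the value of this expression at $(u_2',u_3')=(\pm1,1)$. Since $\mu(k)=0$, we have $\Xi_+(k)<0$. Also
\[
\Xi_-=(\kappa_1-\kappa_2)\Big(\frac{H^p-\mu/(ac)}{1-k}+\frac{pH^{p-1}}{2\kappa_1}\Big)\ ,
\]
where the second factor is positive near $\eta=k$, and the first vanishes only at $\eta=k$. We choose a non-degenerate interval $J$ near $k$ on which neither $\Xi_+$ nor $\Xi_-$ vanishes.

\emph{Step 2: large eigenvalues.} Fix $0<r_*<r^*$ with $r_\eta\in(r_*,r^*)$ for all $\eta\in J\cup\{k\}$. Adding a constant multiple of $t$ to $y$ only relabels the surfaces, and does not change \eqref{e.E}. In this step we may thus assume that $\delta y(r_*)=0$. Integrating by parts in \eqref{e.var} then gives $\delta y/y'=O(\omega^{-1/2})$ on $[r_*,\infty)$.

Now write \eqref{e.E} as an integral in $r$, using $ds=y'\,dr/(2\sqrt{y-\eta})$ for $s>0$. We may truncate the two terms of $\dot\cW$ at the same large $r$ rather than the same large $s$, since the integrands are bounded and $\sqrt{y-\eta}-\sqrt{y-k}\to0$. On $[r^*,\infty)$, the resulting coefficients of the functions \eqref{e.list} are $O(e^{-r})$, as are their $r$-derivatives. After integration by parts, this range contributes $O(\omega^{-1/2})$.

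On $[r_\eta,r^*]$, the coefficients are smooth multiples of $(r-r_\eta)^{-1/2}$. The last four functions in \eqref{e.list} contribute $O(\omega^{-1/2})$. For the first two, we freeze the smooth factors at $r_\eta$. Another integration by parts shows that this costs $O(\omega^{-1/2})$. Finally,
\[
\int_{r_\eta}^{r^*}\frac{\cos(\omega r+\varphi)}{\sqrt{r-r_\eta}}\,dr=\sqrt{\frac\pi\omega}\,\cos\Big(\omega r_\eta+\varphi+\frac\pi4\Big)+O(\omega^{-1})\ .
\]
By Lemma \ref{l.eigen}(3) we obtain, uniformly on $J$,
\[
\cE(\eta)=B\,g(\eta)\,\Xi_\pm(\eta)\cos\Big(\omega r_\eta+\varphi+\frac\pi4\Big)+C_\lambda+O(\omega^{-1/2})\ .
\]
Here $g>0$ is continuous and independent of $\lambda$. The constant $C_\lambda$ is the contribution over $[r_k,r^*]$ of the surface with parameter $k$. The oscillation of $\cE$ over $J$ is thus bounded away from zero as $\lambda\to\infty$.

\emph{Step 3: a fixed eigenvalue.} Let $\lambda>0$, and suppose that $\cE$ vanishes on $J$. By Lemma \ref{l.eigen}(2), the integrals in \eqref{e.E} converge locally uniformly for complex $\eta$ near $(0,\infty)$. So $\cE$ is real analytic, and vanishes on all of $(0,\infty)$. We reach a contradiction by letting $\eta\to0$, where the surfaces wind many times around the axis.

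Suppose first that $p=0$. Then $\mu=0$ and $\cE'(\eta)=\int_\R\partial_y\dot Z(\eta+s^2)\,ds$. By the decay in Lemma \ref{l.eigen}(2), we may integrate in polar coordinates to get
\[
0=\int_\R\cE'(\eta+\xi^2)\,d\xi=-\pi\dot Z(\eta)\ .
\]
However, by \eqref{e.var} and Lemma \ref{l.eigen}(1), the value of $\delta(1/Z)$ on the axis is $-1-k-k\lambda/2<0$ if $m=1$, and $2+k(\lambda-4)>0$ if $m=3$. This is a contradiction.

Now suppose that $p>0$. The functions $K/a$, $c$, $a^2/y$ and $Z$ are smooth in $(t,y)$ up to $y=0$. Denote the values of the first two at $y=0$ by $k/q$ and $c_*$. By \eqref{e.KZ}, those of the last two are $1/(1-q)$ and $c_*/(1-q)$. At $t=0$ we have $q=k$ and $c_*=1$, and Lemma \ref{l.eigen}(1) gives
\begin{equation}\label{e.nonzero}
\dot q=-k\,(u_3''(0)-2)\neq0\ ,\qquad\dot c_*=u_3(0)\neq0\ .
\end{equation}
From \eqref{e.param}, $(\nu a)^2=(\eta+qs^2)/(1-q)+O(y^2)$. Hence, for $|s|\leq1$,
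\begin{align*}
H^pZ&=2^{-p}c_*\,q^p(1-q)^{p/2-1}(\eta+qs^2)^{-p/2}\,(1+O(y))\ ,\\
\frac{\nu Z}{ac}&=\frac{(\eta+qs^2)^{1/2}}{(1-q)^{1/2}(\eta+s^2)}\,(1+O(y))\ ,
\end{align*}
where the remainders keep their order under $\partial_t$ and $y\partial_\eta$. The range $|s|\geq1$ contributes functions which are smooth up to $\eta=0$. Differentiating in $\eta$ and integrating in $s$, we find a constant $C_p>0$ such that
\begin{align*}
\cW_t'&=-C_p\,c_*\,q^{p-1/2}(1-q)^{p/2-1}\eta^{-(p+1)/2}\,(1+O(\sqrt\eta))\ ,\\
\Theta_t'&=-q^{1/2}(1-q)^{-1/2}\eta^{-1}\,(1+O(\sqrt\eta))\ ,\\
\mu_t&=C_p\,c_*\big(q\sqrt{1-q}\big)^{p-1}\eta^{(1-p)/2}\,(1+O(\sqrt\eta))\ .
\end{align*}
These remainders keep their order under $\partial_t$ and $\eta\partial_\eta$. In particular, since $\dot q\neq0$, we have $|\dot\Theta|\asymp\log(1/\eta)$ as $\eta\to0$.

Now $0=\cE'=\dot\mu\,\Theta_0'-\mu'\dot\Theta$, that is,
\[
\eta\Theta_0'\,\frac{\dot\mu}\mu=\Big(\frac{1-p}2+O(\sqrt\eta)\Big)\dot\Theta\ .
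\]
The left side has a finite limit as $\eta\to0$. If $p\neq1$, the right side is unbounded. If $p=1$, the right side tends to $0$, whilst the left side tends to a non-zero multiple of $\dot c_*$, which is non-zero by \eqref{e.nonzero}. Both cases are contradictory.
\end{proof}

\section{The marked energy spectrum near the hyperbolic metric}

\subsection{Bending along a closed geodesic}
Let $T$ be a tensor on $X$ and $\gamma$ a primitive closed geodesic. Take Fermi coordinates about an axis of $\gamma$. The translations in $(z,\theta)$, modulo $\langle\gamma\rangle$, form a compact torus. Let $T_\gamma$ be the average of the lift of $T$ over this torus and over the reflections $z\mapsto-z$ and $\theta\mapsto-\theta$. This is a diagonal tensor, with
\begin{equation}\label{e.axis}
2u_3(0)=IT(\gamma)\ .
\end{equation}
The map $T\mapsto T_\gamma$ preserves types, commutes with $\nabla^*\nabla$, and does not increase $C^{N_0}$ norms.

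\begin{prop}\label{p.bend}
If $\|T\|_{C^{N_0}}$ is small enough and $\MES^p_{k,h_0+T}=\MES^p_{k,h_0}$, then
\[
|\cE_{T_\gamma}(\eta)|\lesssim\|T\|_{C^{N_0}}^2\ ,
\]
uniformly over all irrational $\gamma$ and all $\eta\in J$. If instead $T$ is in the kernel of the linearized spectrum, then $\cE_{T_\gamma}(\eta)=0$ for all such $\gamma$ and $\eta$.
\end{prop}

\begin{proof}
Let $\ell$ and $\vartheta$ be the length and rotation angle of $\gamma$. By density and continuity, it suffices to treat those $\eta$ for which $\alpha:=\Theta_0(\eta)$ lies in $[\pi/2,3\pi/2]$ and equals $\pi+j\vartheta$ modulo $2\pi$, for some $j\in\mathbb Z$. Set $U:=T/\|T\|_{C^{N_0}}$ and $h_t:=h_0+tU$. All constants below are independent of $\gamma$, $j$ and $U$, once the index $n$ is large enough in terms of $\gamma$ and $j$.

\emph{Step 1: the bent surfaces.} Suitable powers of $\gamma$ are arbitrarily long with arbitrarily small rotation angle. By Theorem \ref{t.KM}, there are $(1+1/n)$-quasi-Fuchsian groups $\Gamma_n$, each containing a non-trivial power of $\gamma$. They are represented by minimal immersions $\Sigma_n\to(X,h_0)$ whose second fundamental forms tend to zero \cite{Seppi}, and do so with all derivatives by elliptic estimates.

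Let $\sigma_n$ be the closed geodesic of $\Sigma_n$ representing this power of $\gamma$. Passing to a finite cover \cite{Scott}, we may assume that $\sigma_n$ is simple, with an embedded collar of width $n$. The curvature of $\sigma_n$ in $X$ tends to zero with all derivatives. After a $C^\infty$-small modification of the immersion in the collar, we may thus also assume that $\sigma_n$ covers $\gamma$. Let $L_n$ be its length.

Cut $\Sigma_n$ along $\sigma_n$, and reglue it with a shift of length $\pm j\ell$. This shift is a deck transformation of $\sigma_n\to\gamma$, so we obtain a closed oriented surface $\Sigma_n'$ with a continuous map to $X$. The covariant derivative of the conormal of $\sigma_n$ tends to zero. For the appropriate sign, $\Sigma_n'$ is therefore creased along $\sigma_n$ with angle $\alpha+o(1)$.

Consequently, up to isometries of $\Hyp$, every pointed limit of the lifts $\tilde\Sigma_n'\to\Hyp$ is a plane or the wedge of angle $\alpha$. These limits are $2$-bilipschitz embedded. By the local-to-global principle for quasigeodesics, the lifts are quasi-isometric embeddings with universal constants for large $n$. Their domains are uniformly bilipschitz to $\mathbb H^2$. So $\Sigma_n'$ defines a $C$-quasi-Fuchsian subgroup $\Gamma_n'$ of $\Pi$, with $C$ universal, and we take $N_0$ from Lemma \ref{l.ift} for this $C$. The limit sets converge along with the pointed surfaces. By Theorem \ref{t.plateau}, so do the $k$-disks that they span.

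We will study
\[
\Phi_n(t):=\frac1{L_n}\big(W^p_{h_t}(\Gamma_n')-W^p_{h_t}(\Gamma_n)\big)\ .
\]

\emph{Step 2: decay away from the crease.} Let $d$ be the distance to $\sigma_n$ on $\Sigma_n\setminus\sigma_n=\Sigma_n'\setminus\sigma_n$. Seen from a point far from its edge, a wedge is close to a plane. The $k$-disk of a plane is its equidistant surface at height $\operatorname{artanh}\sqrt k$.

By Step 1 and Lemma \ref{l.ift}, for $\rho_0$ large, $t_0$ small and $|t|\leq t_0$, the surfaces $S_{k,h_t}(\Gamma_n)$ and $S_{k,h_t}(\Gamma_n')$ therefore contain the normal graphs of two functions $v$ and $\hat v$ over $\{d\geq\rho_0\}$. These functions are as $C^2$-close as we wish to $\operatorname{artanh}\sqrt k$, and are uniformly bounded in $C^{24}$ as functions of $(t,x)$.

For fixed $\rho\geq\rho_0$ and large $n$, the complement in each surface of the graph over $\{d\geq\rho\}$ is an annulus, locally close to a strip in the $k$-disk of the plane or of the wedge. Indeed, such an annulus and the graph fit together into a local homeomorphism from $\Sigma_n$, respectively $\Sigma_n'$, to the $k$-surface. This map is an isomorphism on $\pi_1$, and hence a homeomorphism.

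The functions $v$ and $\hat v$ solve the same equation. Their difference thus solves a linear elliptic equation whose coefficients, by \eqref{e.jacobi}, are close to those of a constant multiple of $2-\Delta_{\Sigma_n}$. On $\tilde\Sigma_n$, let $d_i$ be the distances to the lifts of $\sigma_n$, and set
\[
P_\beta:=\sum_ie^{-\beta d_i}\ .
\]
As the curvature of $\Sigma_n$ tends to $-1$, this series converges for $\beta\geq5/4$ and descends to $\Sigma_n$. In curvature $-1$ we have, for $d_i\geq2$,
\[
(2-\Delta)e^{-3d_i/2}=\big(\tfrac32\tanh d_i-\tfrac14\big)e^{-3d_i/2}\geq e^{-3d_i/2}\ .
\]
We can therefore fix $\rho_0$ and $t_0$ so that each term of $P_{3/2}$ is a supersolution on $\{d\geq\rho_0\}$. The maximum principle gives
\begin{equation}\label{e.decay}
|v-\hat v|\lesssim P_{3/2}\ .
\end{equation}
Now interpolate between \eqref{e.decay} and the $C^{24}$ bound, on products of $[-t_0,t_0]$ with unit balls. On $\{d\geq\rho_0+1\}$, all derivatives of $v-\hat v$ in $(t,x)$ of order at most $4$ are then $\lesssim P_{3/2}^{5/6}\leq P_{5/4}$. The same bound follows for the difference of the two energy densities, and for its first two $t$-derivatives. By unfolding,
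\[
\int_{\{d\geq\rho\}}P_{5/4}\leq2L_n\int_\rho^\infty e^{-5\xi/4}\cosh(9\xi/8)\,d\xi\lesssim L_ne^{-\rho/8}\ .
\]

Let $\Phi_{n,\rho}$ be the contribution of the two annuli to $\Phi_n$. We have shown that, for $\rho\geq\rho_0+1$,
\begin{equation}\label{e.tail}
\|\Phi_n-\Phi_{n,\rho}\|_{C^2([-t_0,t_0])}\lesssim e^{-\rho/8}\ .
\end{equation}
For $\rho=\rho_0+1$ the annuli have area $\lesssim L_n$. With Lemma \ref{l.ift}, this gives
\begin{equation}\label{e.C2}
\|\Phi_n\|_{C^2([-t_0,t_0])}\lesssim1\ .
\end{equation}

\emph{Step 3: the limit of $\Phi_n'(0)$.} Given a unit vector $w$ normal to $\gamma$, consider the plane and the wedge of angle $\alpha$ which share the half-plane tangent to $w$. Perturb their $k$-disks by Lemma \ref{l.ift}, and truncate them over $\{d=\rho\}$ as above. Let $\Psi_\rho(U,w)$ be the $t$-derivative at $0$ of the difference of their energies per unit of $z$, taken at the base point of $w$. By Lemma \ref{l.ift}, this is linear in $U$ and continuous in $w$, and
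\[
\Phi_{n,\rho}'(0)=\frac1{L_n}\int_{\sigma_n}\Psi_\rho(U,w_n)+o(1)\ ,
\]
where $w_n$ is the conormal of $\sigma_n$ on the appropriate side.

The closed curves $w_n$ lie in the unit normal bundle of $\gamma$, which is a torus, and they are asymptotically tangent to the flow of parallel transport. Since $\gamma$ is irrational, this flow is uniquely ergodic, so the curves equidistribute. Averaging $\Psi_\rho$ over $w$ amounts to averaging $U$ over the torus. The further average over reflections has no effect, as the plane and the wedge are each symmetric. Thus
\begin{equation}\label{e.lim}
\lim_{n\to\infty}\Phi_{n,\rho}'(0)=\Psi_\rho(U_\gamma,w)\ ,
\end{equation}
and the right side does not depend on $w$.

For the metric $h_0+tU_\gamma$, the two perturbed disks are translation invariant and symmetric, by uniqueness. They are at bounded distance from the unperturbed ones. So they are the surfaces of \S\ref{ss.wedge} with parameters $\eta_t(\alpha)$ and $\eta_t(\pi)$.

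By rotation invariance, we may compare each face of the wedge with one half of the plane. Step 2 applies over this half-plane, with one term in $P_\beta$ and the maximum principle for bounded solutions. It shows that the difference of the truncated energies converges in $C^2([-t_0,t_0])$ as $\rho\to\infty$. By \eqref{e.decay}, the two truncations occur at values of $r$ which differ by $O(e^{-3\rho/2})$, and hence at values of $s\asymp e^\rho$ which differ by $o(1)$. As $H^pZ$ is bounded, the limit is $\cW_t(\eta_t(\alpha))-\cW_t(\eta_t(\pi))$. Therefore $\Psi_\rho(U_\gamma,w)\to\cE_{U_\gamma}(\eta)$ as $\rho\to\infty$. By \eqref{e.tail} and \eqref{e.lim},
\[
\lim_{n\to\infty}\Phi_n'(0)=\cE_{U_\gamma}(\eta)\ .
\]

\emph{Step 4: conclusion.} If the spectra agree and $t_1:=\|T\|_{C^{N_0}}\leq t_0$, then $\Phi_n(t_1)=\Phi_n(0)$. By \eqref{e.C2}, $|\Phi_n'(0)|\lesssim t_1$. Hence $|\cE_{T_\gamma}(\eta)|=t_1|\cE_{U_\gamma}(\eta)|\lesssim t_1^2$. If $T$ is in the kernel of the linearized spectrum, then $\Phi_n'(0)=0$ for all large $n$.
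\end{proof}

\subsection{Proof of Theorem \ref{t.local}}

\subsubsection{Choice of gauge}
Let ${}^\circ$ denote the trace-free part with respect to $h_0$. The operator $V\mapsto\mathrm{div}(\cL_Vh_0)^\circ$ is elliptic and self-adjoint. It is invertible, because $(X,h_0)$ has no non-zero conformal Killing field. We apply the implicit function theorem to $V\mapsto\mathrm{div}((\exp V)^*h)^\circ$. This gives a smooth diffeomorphism $\phi$, isotopic to the identity, such that $T:=\phi^*h-h_0$ is small in $C^{N-3}$ and $\mathrm{div}\,T^\circ=0$. The metrics $\phi^*h$ and $h$ have the same spectrum.

In this gauge, $T$ is the sum of a tensor of type $1$ and a tensor of type $3$. So it has an orthogonal expansion $T=\sum_{i\geq0}T_i$ into eigentensors of $\nabla^*\nabla$, with types $m_i$ and eigenvalues $\lambda_i$. Here $T_0$ is a constant multiple of $h_0$, and $\lambda_i>0$ for $i\geq1$. Set $T':=T-T_0$.

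\subsubsection{The non-constant part}
By Lemma \ref{l.eigen}, $(T_i)_\gamma$ is a multiple of $U_{m_i,\lambda_i}$, and \eqref{e.axis} determines this multiple. Thus
\[
\cE_{(T_i)_\gamma}(\eta)=e_i(\eta)\,IT_i(\gamma)\ ,
\]
where $e_i:=\frac12\cE_{U_{1,\lambda_i}}$ if $m_i=1$, and $e_i:=-\frac14\cE_{U_{3,\lambda_i}}$ if $m_i=3$. These functions do not depend on $\gamma$. By Lemma \ref{l.eigen}, Proposition \ref{p.mult} and discreteness of the spectrum,
\begin{equation}\label{e.ei}
\sup_J|e_i|\lesssim(1+\lambda_i)^{N_0}\quad(i\geq0)\ ,\qquad\sup_J|e_i|\gtrsim1\quad(i\geq1)\ .
\end{equation}
For $\eta\in J$, set $M_\eta:=\sum_ie_i(\eta)T_i$, so that $IM_\eta(\gamma)=\cE_{T_\gamma}(\eta)$. Let $N_1:=2N_0+3$. Proposition \ref{p.bend}, Lemma \ref{l.irr} and \eqref{e.ei} give
\[
\|IM_\eta\|_{\ell^\infty}\lesssim\|T\|_{H^{N_1}}^2\ ,\qquad\|M_\eta\|_{H^3}\lesssim\|T\|_{H^{N_1}}\ .
\]

Write $M_\eta=F+\cL_Vh_0$ with $F$ divergence-free. Then $IF=IM_\eta$ and $\|F\|_{C^{1/2}}\lesssim\|M_\eta\|_{H^3}$. Moreover $\mathrm{div}(\cL_Vh_0)^\circ=-\mathrm{div}\,F^\circ$, so that $\|V\|_{H^1}\lesssim\|F\|_{L^2}$. By Theorem \ref{t.GL},
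\[
\|M_\eta\|_{L^2}\lesssim\|F\|_{L^2}\lesssim\|T\|_{H^{N_1}}^{1+\tau}\ .
\]
By \eqref{e.ei}, each $\|T_i\|_{L^2}$ with $i\geq1$ satisfies the same bound. Weyl's law gives $\sum(1+\lambda_i)^{-2}<\infty$, and so
\begin{equation}\label{e.low}
\|T'\|_{H^{-2}}\lesssim\|T\|_{H^{N_1}}^{1+\tau}\ .
\end{equation}

\subsubsection{The constant part}
Take $\Gamma_n$ as in \eqref{e.hyp}. Rescaling that formula shows that, for small $t$,
\[
W^p_{(1+t)h_0}(\Gamma_n)/\|\Gamma_n\|\longrightarrow\frac{k^{p/2}}{(1+t)^{-1}-k}\ .
\]
By Lemma \ref{l.ift}, the second $t$-derivatives of the left side are uniformly bounded, so the first derivatives converge too. We may thus fix one group $\Gamma$ for which the linearization of $h\mapsto W^p_h(\Gamma)$ at $h_0$ does not vanish in the direction $h_0$. Taylor expansion of the identity $W^p_{h_0+T}(\Gamma)=W^p_{h_0}(\Gamma)$ gives
\[
\|T_0\|_{C^0}\lesssim\|T'\|_{C^{N_0}}+\|T\|^2_{C^{N_0}}\ .
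\]
For small $T$, it follows that $\|T\|_{H^{N_1}}\lesssim\|T'\|_{H^{N_1}}$.

\subsubsection{Interpolation}
Define $N_2$ by $(1+\tau)N_1=\tau N_2-2$, and take $N\geq N_2+3$. By \eqref{e.low} and interpolation,
\[
\|T'\|_{H^{-2}}\lesssim\|T'\|_{H^{N_1}}^{1+\tau}\lesssim\|T'\|_{H^{-2}}\,\|T'\|_{H^{N_2}}^{\tau}\ .
\]
For small $\eps$ this forces $T'=0$. Hence $T=0$, that is, $\phi^*h=h_0$.

For the infinitesimal statement, note that the linearized spectrum vanishes on Lie derivatives. Given $T$ in its kernel, we subtract a Lie derivative so that $\mathrm{div}\,T^\circ=0$. By Proposition \ref{p.bend}, $IM_\eta=0$ for all $\eta\in J$. The arguments above then give $T'=0$ and $T_0=0$.\qed

\subsection{Proof of Corollary \ref{c.open}}
Let $h$ be admissible with $\scal_h\geq-6$. If $h$ is hyperbolic, Theorem \ref{t.local} provides a suitable neighbourhood of $h$. Otherwise, by Theorem \ref{t.scal}, $W^p_h(\Gamma)>W^p_{h_0}(\Gamma)$ for some $\Gamma$. For admissible metrics, the linearized $k$-surface equation again has positive zeroth order term, so $W^p_h(\Gamma)$ is continuous in $h$. The strict inequality therefore persists near $h$.\qed

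\end{document}
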